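\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,slashed,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathcal Q}
\newcommand{\He}{\mathcal H_\eta}
\newcommand{\en}{\mathfrak e}
\newcommand{\ang}{\slashed\nabla}

\begin{document}

\title{Local energy decay on nonstationary spacetimes with arbitrary trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharp pointwise decay theorems for waves on nonstationary spacetimes assume a local energy decay estimate. We determine when such an estimate holds, and what survives without it, for slowly varying asymptotically flat metrics on $\R^{1+3}$ with timelike $\pa_t$ and arbitrary trapping. If $\pa_tg=o(1/t)$, local energy decay with a finite loss of derivatives is equivalent to the absence of high order quasimodes for the frozen operators. With no such condition, the critical rate of variation is $1/(t\log t)$, and we find the critical constant. If $\pa_tg=O(1/(t\log t))$ and light is blueshifted at a rate at most $\gamma/(t\log t)$ with $\gamma<1$, then waves with smooth compactly supported data decay locally faster than any power of $\log t$. For $\gamma=1$ there is a metric, flat outside a ball and converging to a static one, on which the local energy of a generic such wave tends to infinity.
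\end{abstract}

\maketitle

\section{Introduction}

This paper concerns waves on nonstationary, asymptotically flat spacetimes when nothing is known about the trapped set. The sharp pointwise bounds of Metcalfe, Tataru and Tohaneanu \cite{MTT} and of Looi \cite{Looi} take local energy decay as a hypothesis. We give a necessary and sufficient condition for an estimate of this type. We also find how much time dependence is compatible with decay when that condition is dropped.

Let
\[
P:=\pa_\alpha g^{\alpha\beta}(t,x)\pa_\beta ,
\]
where $g$ is smooth, real and symmetric on $\R^{1+3}$. Greek indices run from $0$ to $3$ and Latin ones from $1$ to $3$. The geometric equation $\Box_{\mathbf g}\phi=0$ is $P\phi=0$ with $g^{\alpha\beta}=|\mathbf g|^{1/2}\mathbf g^{\alpha\beta}$, and every Lorentzian $g$ arises in this way. We study the Cauchy problem
\begin{equation}\label{cp}
P\phi=f,\qquad (\phi,\pa_t\phi)(T_0)=(\phi_0,\phi_1),
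\end{equation}
with $\phi_0,\phi_1,f$ smooth and compactly supported. Unless stated otherwise, $T_0=0$.

Write $r=|x|$, $\pa=\nabla_{t,x}$ and $A_R=\{R\le\jp r\le 2R\}$ for $R=1,2,4,\dots$. On a time interval $I$, by default $[0,\infty)$, set
\begin{align*}
\|\phi\|_{LE^1(I)}&:=\sup_R R^{-1/2}\big\||\pa\phi|+R^{-1}|\phi|\big\|_{L^2(I\times A_R)},\\
\|f\|_{LE^*(I)}&:=\sum_R R^{1/2}\|f\|_{L^2(I\times A_R)}.
\end{align*}
The norms $LE^{1,k}$ and $LE^{*,k}$ include all space-time derivatives of order at most $k$. Four definitions precede the results.

\begin{definition}[Admissible metrics]\label{adm}
Let $m$ be the Minkowski metric. We call $g$ \emph{admissible} if, for some $c>0$ and $0<\sigma<1$,
\begin{enumerate}
\item[(a)] $g^{00}\le -c$ and $g^{ij}\xi_i\xi_j\ge c\sum_i\xi_i^2$;
\item[(b)] $|g-m|\ls\jp r^{-\sigma}$, and $|\pa^Jg|\ls_J\jp r^{-1-\sigma}$ for $|J|\ge1$;
\item[(c)] $\omega_k(t):=\sum_{|J|\le k}\|\pa^J\pa_tg(t)\|_{L^\infty}=o(1/t)$ as $t\to+\infty$, for every $k$.
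\end{enumerate}
\end{definition}

\begin{remark}[Instances of admissible metrics]
Condition (a) says that the time slices are spacelike and $\pa_t$ is timelike. Condition (b) allows a mass term. In \cite{Looi} one assumes $h:=g-m\in S^Z(\jp r^{-1-\sigma})$. This means that $h$ remains $O(\jp r^{-1-\sigma})$ after applying any number of translations, rotations and scalings $S=t\pa_t+x\cdot\nabla$. Such a metric is admissible if it satisfies (a) and converges pointwise as $t\to\infty$, however slowly. Indeed, $t\pa_t\pa^Jh=(S-x\cdot\nabla)\pa^Jh=O(\jp r^{-\sigma})$. On compact sets $\pa^Jh$ converges and has a bounded second derivative in $\log t$, so $t\pa_t\pa^Jh\to0$ there.
\end{remark}

\begin{definition}[Local energy decay with loss]
Let $n\ge1$ be an integer. We say that $g$ has \emph{local energy decay with loss $n$} if, for all $k\ge0$ and uniformly in $T_0\ge0$, solutions of \eqref{cp} satisfy
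\begin{equation}\label{led}
\|\phi\|_{LE^{1,k}[T_0,\infty)}\ls_k\|\pa\phi(T_0)\|_{H^{k+n}}+\|f\|_{LE^{*,k+2n}[T_0,\infty)}.
\end{equation}
\end{definition}

The case $n=1$ is the form in which weak local energy decay is used in \cite{Looi}.

\begin{definition}[Blueshift exponent]
Let $\en(\xi):=-g^{00}\xi_0^2+g^{ij}\xi_i\xi_j$ be the energy density, and let $\dot g:=\pa_tg$. The \emph{blueshift exponent} of $g$ is
\[
\gamma:=\limsup_{t\to\infty}\ t\log t\ \sup\Big\{\frac{\dot g(\xi,\xi)}{\en(\xi)}:\ x\in\R^3,\ \xi\ne0,\ g(\xi,\xi)=0\Big\}.
\]
\end{definition}

By Hamilton's equations, $\dot g(\xi,\xi)/\en(\xi)=\frac d{dt}\log|\xi_0|$ along a light ray. Thus the frequency of light grows at most like $(\log t)^{\gamma+o(1)}$. Condition (b) implies $\gamma\ge0$.

\begin{definition}[Absence of quasimodes]
Let $P_s:=\pa_\alpha g^{\alpha\beta}(s,x)\pa_\beta$ be the operator frozen at time $s$, and let $P_{s,\tau}u:=e^{-i\tau t}P_s(e^{i\tau t}u)$ for $u=u(x)$. Given $\mu\ge0$, we say that $g$ satisfies $(Q_\mu)$ if for each $R$ there is $C$ such that
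\[
\tau\|u\|_{L^2}\le C\tau^\mu\|P_{s,\tau}u\|_{L^2}\qquad\text{for }u\in C_c^\infty(r<R),\quad\tau\ge C,\quad s\ge C\tau^{1+2\mu}.
\]
\end{definition}

Our main result assumes neither \eqref{led} nor $(Q_\mu)$.

\begin{theorem}[Main theorem]\label{main}\
\begin{enumerate}
\item Let $g$ be admissible, and let $P\phi=0$ with data supported in $\{r\le R\}$. Suppose that $\omega_k(t)=O(1/(t\log t))$ for all $k$, and that $\gamma<\gamma'<1$. Then there is $C_0$, depending only on $g$, such that for all $k\ge1$ and $t\ge2$
\begin{equation}\label{decay}
\|\pa\phi(t)\|_{L^2(r\le\sqrt t)}\ls_{k,R,\gamma'}(\log t)^{C_0-(1-\gamma')k}\,\|\pa\phi(0)\|_{H^k}.
\end{equation}
If instead $\omega_k\in L^1(0,\infty)$, then \eqref{decay} holds with the rate $(\log t)^{-k}$.
\item There is an admissible $g$ with $\omega_k(t)=O(1/(t\log t))$ for all $k$ and $\gamma=1$, with the following properties. It equals $m$ for $r\ge R_*$, it converges to a static metric, and $g-m\in S^Z(\jp r^{-N})$ on $\{t\ge0\}$ for every $N$. For a nonzero linear functional $\mathcal L$ of the data, continuous in the energy norm, every solution of $P\phi=0$ satisfies
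\[
\liminf_{t\to\infty}\frac{\|\pa\phi(t)\|^2_{L^2(r\le R_*)}}{\log t}\ge|\mathcal L(\phi_0,\phi_1)|^2.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Criterion for local energy decay]\label{crit}
An admissible metric has local energy decay with some finite loss if and only if it satisfies $(Q_\mu)$ for some $\mu$. More precisely, $(Q_\mu)$ implies \eqref{led} for every integer $n>\mu+\frac12$, and \eqref{led} implies $(Q_{2n})$.
\end{theorem}

\begin{corollary}\label{cor}
Let $g$ be admissible, and suppose that $g(t)-g_\infty=O(t^{-\delta})$ in $C^1_{\rm loc}(\R^3)$, where $g_\infty$ is stationary and $\delta>0$. Then $g$ has local energy decay with finite loss if and only if $g_\infty$ does. If $g_\infty$ satisfies $(Q_\mu)$ with $\mu<\frac12$, and $\delta>\frac{1+\mu}2$, then \eqref{led} holds for $g$ with $n=1$.
\end{corollary}

\begin{remark}
Some comments on these statements follow.
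\begin{itemize}
\item The rate $(\log t)^{-k}$ cannot be improved even for stationary metrics \cite{Keir,Mos}.
\item Theorem \ref{main}(2) shows that the local energy hypothesis in \cite{Looi} cannot be replaced by convergence to a static metric, even if one asks only for bounded energy.
\item For a stationary metric, a cutoff resolvent bound $O(\tau^{\mu-1})$ on the real axis implies $(Q_\mu)$, because compactly supported functions are outgoing. The bounds for hyperbolic and normally hyperbolic trapping in \cite{NZ,WZ} lose only a logarithm, so they allow any $\mu>0$. Corollary \ref{cor} needs no structural stability of the trapped set.
\item By the main theorem of \cite{Looi} and the remarks following it, \eqref{led} with $n=1$ and $g-m\in S^Z(\jp r^{-1-\sigma})$ imply $|\phi|\ls\jp{t+r}^{-1}\jp{t-r}^{-1-\sigma}$ when $f=0$. For admissible metrics in that class, the pointwise bound therefore follows from $(Q_\mu)$ with $\mu<\frac12$.
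\item We do not treat horizons, ergoregions or lower order terms.
\end{itemize}
\end{remark}

\subsection{Earlier local energy estimates}
Metcalfe, Sterbenz and Tataru \cite{MST} analysed local energy decay for large, slowly varying, \emph{nontrapping} backgrounds. They allow lower order terms and faster variation than we do. Arsenault and Tohaneanu \cite{AT} allow trapping if it is damped. For undamped nonstationary problems, the estimates known to us use the specific geometry of normally hyperbolic trapping; see \cite{MTT,LT,Hin1,Hin2}. The use of local energy bounds to obtain sharp tails is developed in \cite{Tat,MTT,Looi}.

\subsection{Decay and growth with general trapping}
Burq \cite{Burq} proved logarithmic decay for arbitrary compactly supported static perturbations. Cardoso and Vodev \cite{CV} and Rodnianski and Tao \cite{RT} extended the underlying resolvent bounds. Moschidis \cite{Mos} proved logarithmic decay on a general class of stationary spacetimes, which includes black holes. He asked for the most general spacetimes on which waves decay, and for the possible obstructions. Theorem \ref{main} addresses the role of stationarity in that question.

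Time-periodic metrics can amplify waves exponentially \cite{CR}. Turaev \cite{Tur} observed that slow cyclic variation can pump energy into a closed quantum system by permuting its eigenstates; see also \cite{DJT}. Our example applies his idea to an open system whose variation dies out.

\subsection{The main ideas of the proof}
A trapped wave of frequency $\lambda$ escapes by time $e^{C\lambda}$. To survive, it must keep its frequency above a multiple of $\log t$. The metric can raise the frequency by a factor of about $(\log t)^\gamma$. This accounts for the threshold $\gamma=1$.

We prove the escape bound by Carleman estimates for the time-dependent operator. The splitting in time frequency follows \cite{Mos,MST}, and the exterior weight is of the kind used in \cite{Burq,CV,RT,Dat}. Localising in frequency creates commutators of size $\pa_tg$. Since $1/t$ is square integrable, a crude energy bound already places them in $LE^*$. For Theorem \ref{crit}, we use that crude bound at frequency $\lambda$ until time $\lambda^{1+2\mu}$, and we freeze the coefficients afterwards.

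In the example, a wave circles a stably trapped torus while that circle shrinks. A very small perturbation then transfers the wave to the other circle, which shrinks while the first one recovers.

\subsection{Summary of sections}
Section \ref{s:not} fixes notation. Section \ref{s:en} bounds higher energies. Sections \ref{s:mult} and \ref{s:carl} prove the estimate at a fixed frequency, and Section \ref{s:set} localises solutions in frequency. Section \ref{s:up} proves Theorem \ref{main}(1). Section \ref{s:crit} proves Theorem \ref{crit} and Corollary \ref{cor}. Section \ref{s:ex} proves Theorem \ref{main}(2).

\section{Notation and conventions}\label{s:not}

\subsection{Derivatives and energies}
Functions are real unless complex exponentials appear. We write $\ang$ for the angular part of the gradient, $t_\pm=\max(\pm t,0)$, and
\[
|Du|:=|\pa u|+\frac{|u|}r,\qquad\Gamma u:=\pa_ru+\frac ur,\qquad\Delta_g:=\pa_ig^{ij}\pa_j,\qquad u^{(j)}:=\pa_t^ju.
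\]
By Hardy's inequality, $\|Du(t)\|_{L^2}\ls\|\pa u(t)\|_{L^2}$, and $\|u\|_{LE^1}$ is comparable to $\sup_{R\ge1}R^{-1/2}\|Du\|_{L^2_{t,x}(r\le R)}$. The energy $E[u]:=\frac12\int\en(du)\,dx$ is comparable to $\|\pa u(t)\|_{L^2}^2$, and
\begin{equation}\label{energy}
\frac d{dt}E[u]=\frac12\int\dot g(du,du)\,dx-\int u_tPu\,dx.
\end{equation}
For a solution $\phi$ we put
\[
E_k(t):=\sum_{j\le k}E[\phi^{(j)}],\qquad N_k(t):=\sum_{|J|\le k}\|\pa^J\pa\phi(t)\|_{L^2}.
\]

\subsection{Negative times}
Replace $g(t,x)$ by $g(T_0+\varsigma(t),x)$, where $\varsigma$ is smooth, equals $t$ for $t\ge0$ and is constant for $t\le-1$. Definition \ref{adm} and $(Q_\mu)$ hold for these metrics uniformly in $T_0\ge0$. In proving upper bounds we may thus take $T_0=0$ and $g$ stationary for $t\le-1$. We extend $f$ by Seeley's operator to an element of $C_c^\infty(t>-1)$ with comparable $LE^{*,k}$ norms, and solve \eqref{cp} for all $t\in\R$.

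Now $|\pa^J\dot g|\ls\kappa$, where
\[
\kappa(t,x):=\jp{t_-}^{-1}\min\big(\jp t^{-1},\jp r^{-1-\sigma}\big).
\]
We have $\kappa(t',x)\ls\jp{t-t'}^2\kappa(t,x)$. With $\rho:=\sigma/8$, taking geometric means gives
\begin{equation}\label{kappa}
\kappa\le\jp t^{-\rho}\jp r^{-1-\rho},\qquad\kappa\le\jp t^{-\frac12-\rho}\jp r^{-\frac12-\rho}.
\end{equation}

\subsection{Weighted norms and time frequency}
A small number $\lambda_0\le1$ is fixed in Lemma \ref{low}. Let $0<\eta\le\lambda_0$. \emph{No constant depends on $\eta$.} The symbol $\iint$ denotes integration over $\R^{1+3}$ against $e^{-2\eta t}dt\,dx$. We write $\|\cdot\|$ and $LE^1_\eta$ for the $L^2$ and $LE^1$ norms with this measure, and $\|\cdot\|_{r\le R}$, for example, for a restriction. At a fixed time, $|u|_t:=e^{-\eta t}\|u(t)\|_{L^2}$.

Let $\He:=e^{\eta t}H^\infty(\R^{1+3})$. The \emph{spectrum} of $u\in\He$ is the support in $\tau$ of the time Fourier transform of $e^{-\eta t}u$. Under this transform $\pa_t$ becomes $i\tau+\eta$. Multiplication by a function of $x$ does not enlarge the spectrum.

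The letter $\lambda$ ranges over $\lambda_0,2\lambda_0,4\lambda_0,\dots$. Fix an even cutoff $\chi_*$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
\[
S_{\le\lambda}:=e^{\eta t}\chi_*(D_t/\lambda)e^{-\eta t},\qquad S_{\lambda_0}:=S_{\le\lambda_0},\qquad S_\lambda:=S_{\le\lambda}-S_{\le\lambda/2}\quad(\lambda>\lambda_0).
\]
Errors are collected in
\[
\Q(u):=\iint|Pu||Du|+|Pu|^2+|\dot g||\pa u|^2.
\]
Integrating \eqref{energy} against $e^{-2\eta t}$ gives
\begin{equation}\label{flux}
\eta\|Du\|^2\ls\Q(u),\qquad u\in\He.
\end{equation}

\section{Commuting with $\pa_t$, and growth of higher energies}\label{s:en}

Let $P^{(j)}:=\pa_\alpha(\pa_t^jg^{\alpha\beta})\pa_\beta$. Then
\begin{equation}\label{comm}
P\phi^{(k)}=f^{(k)}-\sum_{j=1}^k\binom kjP^{(j)}\phi^{(k-j)}.
\end{equation}
The ellipticity of $\Delta_g$ lets us exchange spatial derivatives for time derivatives. Together with \eqref{energy}, this gives
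\begin{equation}\label{crude}
N_k^2\ls E_k+\sum_{|J|<k}\|\pa^Jf(t)\|_{L^2}^2,\qquad\Big|E_k'+\sum_{j\le k}\int\phi^{(j+1)}f^{(j)}dx\Big|\ls\omega_kN_k^2.
\end{equation}
If $f=0$, it follows that for every $\eps>0$
\begin{equation}\label{hom}
N_k(t)\ls\exp\Big(C_k\Big|\int_0^t\omega_k\Big|\Big)N_k(0)\ls_\eps\jp{t_+}^\eps N_k(0),\qquad N_k(0)\ls\|\pa\phi(0)\|_{H^k}.
\end{equation}

\begin{lemma}\label{inhom}
Let $k\ge0$, $n\ge1$ and $\eps>0$. Then $M:=\sup_t\jp{t_+}^{-\eps}N_{k+n}(t)$ is finite, and
\[
M^2\ls\|\pa\phi(0)\|_{H^{k+n}}^2+\|f\|_{LE^{*,k+2n}}\big(\|f\|_{LE^{*,k+2n}}+\|\phi\|_{LE^{1,k}}\big).
\]
\end{lemma}

\begin{proof}
Finiteness follows as in \eqref{hom}, since $f$ has compact support. For $t\le0$, use \eqref{crude} on $[-1,0]$ and conservation of $E_{k+n}$ before that.

For $t\ge0$, integrate \eqref{crude} at order $k+n$ over $[0,t]$. In each source term with $j>k$, integrate by parts $j-k$ times in time. The integrand becomes $\pm\phi^{(k+1)}f^{(2j-k)}$, with $2j-k\le k+2n$. So all space-time source terms are $O(\|\phi\|_{LE^{1,k}}\|f\|_{LE^{*,k+2n}})$. By the trace inequality, the boundary terms are $O\big((N_{k+n}(t)+N_{k+n}(0))\|f\|_{LE^{*,k+2n}}\big)$. Thus $N_{k+n}(t)^2$ is bounded by a multiple of the claimed right-hand side plus $C\int_0^t\omega_{k+n}N_{k+n}^2$. Apply Gronwall's inequality and (c).
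\end{proof}

At the critical rate we need the exact cost of each derivative.

\begin{proposition}\label{sharp}
Suppose that $\omega_k=O(1/(t\log t))$ for all $k$, that $\gamma<\gamma'<1$, and that $f=0$. There is $C_0$, depending only on $g$, such that $N_k(t)\ls_k(\log t)^{C_0+k\gamma'}N_k(0)$ for $t\ge2$.
\end{proposition}

\begin{proof}
Put $\omega=1/(t\log t)$. The case $k=0$ is \eqref{hom}, and we may take $C_0\ge1$. Let $k\ge1$ and $u=\phi^{(k)}$. It suffices to consider large $t$. Write $a\equiv b$ if $a-b=\mathcal R_1+\frac d{dt}\mathcal R_2$ with $|\mathcal R_1|+|\mathcal R_2|\ls\omega N_kN_{k-1}$.

The terms with $j\ge2$ in \eqref{comm} are $O(\omega N_{k-1})$ in $L^2$. Up to an error of the same size,
\[
P^{(1)}\phi^{(k-1)}=\dot g^{00}u_t+2\dot g^{0i}\pa_iu+\pa_i(\dot g^{ij}\pa_j\phi^{(k-1)}).
\]
Integrating by parts in $x$ and then in $t$ gives
\[
\int u_t\,\pa_i(\dot g^{ij}\pa_j\phi^{(k-1)})\,dx\equiv\int\dot g^{ij}\pa_iu\,\pa_ju\,dx.
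\]
Hence \eqref{energy} becomes
\begin{equation}\label{top}
\frac d{dt}E[u]\equiv\Big(k+\frac12\Big)\int\dot g(du,du)\,dx.
\end{equation}

Fix $\gamma''\in(\gamma,\gamma')$. For large $t$, the form $\gamma''\en-\dot g/\omega$ is uniformly positive on the null cone of $g$. Finsler's lemma \cite{Fin} states that a quadratic form which is positive on the nonzero null vectors of $g$ becomes positive definite after adding a suitable multiple of $g$. The pairs $(g,\dot g/\omega)$ lie in a compact set and are uniformly Lipschitz in $(t,x)$. So the multiple can be chosen bounded, and constant on any ball of a fixed small radius. A partition of unity gives a function $\nu(t,x)$ with
\[
\dot g\le\gamma''\omega\,\en+\nu g\quad\text{as quadratic forms},\qquad|\nu|+|\pa\nu|\ls\omega.
\]
Since $\|u(t)\|_{L^2}\le N_{k-1}$,
\[
\int\nu g(du,du)\,dx=\frac d{dt}\int\nu u\,g^{0\beta}\pa_\beta u\,dx-\int u\,g(d\nu,du)+\nu uPu\,dx\equiv0.
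\]
By \eqref{top}, $\frac d{dt}(E[u]-\mathcal R_2)\le(2k+1)\gamma''\omega E[u]+\mathcal R_1$. Put $\tilde E=E[u]-\mathcal R_2$. As $N_k^2\ls E[u]+E_{k-1}$, the Cauchy--Schwarz inequality gives, for large $t$,
\[
\tilde E'\le(2k+1)\gamma'\omega\tilde E+C\omega E_{k-1},\qquad E[u]\le2\tilde E+CE_{k-1}.
\]
Now $\omega=(\log\log t)'$. Gronwall's inequality and induction give $E_k\ls(\log t)^{2C_0+2k\gamma'}N_k(0)^2$.
\end{proof}

\section{Initial multiplier estimates}\label{s:mult}

\begin{lemma}\label{ident}
Let $b(r)\ge0$ be bounded and $C^1$, with $|b'|\le b/r\le1$. Then, with integrals over $\R^3$,
\begin{align}
-\int b\,\Gamma u\,Pu&=\frac d{dt}\int b\,u_t\Gamma u+\frac12\int\Big[b'\big(u_t^2+(\Gamma u)^2\big)+\Big(\frac{2b}r-b'\Big)|\ang u|^2\Big]+{\rm Err},\label{id1}\\
-\int b\,u_tPu&=\frac12\frac d{dt}\int b\big(u_t^2+(\Gamma u)^2+|\ang u|^2\big)+\int b'u_t\Gamma u+{\rm Err},\label{id2}
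\end{align}
where
\[
{\rm Err}=\frac d{dt}\,O\Big(\int b\jp r^{-\sigma}|Du|^2\Big)+O\Big(\int\frac br\jp r^{-\sigma}|Du|^2\Big).
\]
If $u$ is supported in $\{r\ge1\}$, then on the left of \eqref{id1} one may replace $\Gamma u$ by $\tilde\Gamma u:=g(dr,du)+u/r$.
\end{lemma}

\begin{proof}
For $g=m$ we have $rPu=(-\pa_t^2+\pa_r^2+r^{-2}\Delta_{\mathbb S^2})(ru)$ and $r\Gamma u=\pa_r(ru)$. Integration by parts in polar coordinates gives both identities with no error.

In general, each multiplier has the form $Xu+wu$ with $|X|+r|w|\ls b$ and $|\pa X|+r|\pa w|\ls b/r$. Its pairing with $\pa_\alpha((g-m)^{\alpha\beta}\pa_\beta u)$ is of the form Err, by integration by parts and (b). Finally, $X=b(\tilde\Gamma-\Gamma)$ is a vector field with $|X|+r|\pa X|\ls br^{-\sigma}$. So $\int Xu\,Pu$ is also of the form Err.
\end{proof}

Take $b=r/(r+R)$ with $R\ge1$, as in \cite{MS}. On $\{r\le R\}$ we have $2b/r-b'\ge b'\gtrsim1/R$, and Hardy's inequality gives $\int_{r\le R}u^2/r^2\le4\int_{r\le R}(\Gamma u)^2$. Integrate \eqref{id1} against $e^{-2\eta t}$ and use \eqref{flux}. For $u\in\He$ we get
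\begin{equation}\label{mor}
R^{-1}\|Du\|^2_{r\le R}\ls\Q(u)+\iint\frac{\jp r^{-\sigma}}{r+R}|Du|^2\ls\Q(u)+R^{-\sigma}\|u\|_{LE^1_\eta}^2.
\end{equation}
Taking the supremum in the first inequality gives
\begin{equation}\label{mor2}
\|u\|_{LE^1_\eta}^2\ls\Q(u)+\iint\jp r^{-1-\sigma}|Du|^2.
\end{equation}

\begin{lemma}[Low frequencies]\label{low}
If $\lambda_0$ is small enough and $u\in\He$ has spectrum in $|\tau|\le2\lambda_0$, then $\|u\|^2_{LE^1_\eta}\ls\Q(u)$.
\end{lemma}

\begin{proof}
At a fixed time, the De Giorgi--Moser bound \cite[Theorem 8.17]{GT} reads
\[
\sup_{r\le R}|u|\ls R^{-3/2}\|u\|_{L^2(r\le2R)}+R^{1/2}\|\Delta_gu\|_{L^2(r\le2R)},
\]
with a constant independent of $R$. With Caccioppoli's inequality it gives, for $1\le R'\le R/2$,
\[
R'^{-1/2}\big\||\nabla u|+|u|/r\big\|_{L^2(r\le R')}\ls R^{-1/2}\|Du\|_{L^2(r\le2R)}+R^{1/2}\|\Delta_gu\|_{L^2(r\le2R)}.
\]
Square, integrate in time, and use \eqref{mor} for all radii at least $R/2$. Then
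\[
\|u\|_{LE^1_\eta}^2\ls\Q(u)+R^{-\sigma}\|u\|^2_{LE^1_\eta}+R\|\Delta_gu\|^2_{r\le2R}+\|u_t\|^2_{r\le R}.
\]
Fix $R$ so large that the second term is absorbed. Now
\[
|\Delta_gu|\ls|Pu|+|\dot g||\pa u|+|\pa_t\pa u|+|u_t|,
\]
and $|i\tau+\eta|\le3\lambda_0$ on the spectrum. So the last two terms are at most $C_R(\Q(u)+\lambda_0^2\|u\|^2_{LE^1_\eta})$. Take $\lambda_0$ small.
\end{proof}

\section{Carleman estimates}\label{s:carl}

From now on $\lambda_0$ is fixed. The aim of this section is the following bound.

\begin{proposition}\label{fixed}
There are $R$ and $C$ such that, for all $\lambda$ and all $u\in S_\lambda\He$,
\[
\|u\|^2_{LE^1_\eta(r\ge R)}+e^{-C\lambda}\|u\|^2_{LE^1_\eta}\ls\Q(u).
\]
\end{proposition}

We shall twice use the conjugation formula
\begin{equation}\label{conj}
e^\Phi P(e^{-\Phi}v)=Pv+g(d\Phi,d\Phi)v-2g(d\Phi,dv)-(P\Phi)v.
\end{equation}

\begin{lemma}[Interior]\label{int}
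If $w\in\He$ is supported in $\{r\le R\}$ and has spectrum in $|\tau|\le2\lambda$, then $\|Dw\|\le e^{C_R\lambda}\|Pw\|$.
\end{lemma}

\begin{proof}
Let $\Phi=se^{Ax_1}$ and $a=\pa_1\Phi$. Here $A$ is a large constant, and $s=C_{A,R}\lambda$ is chosen so that $a\ge A^2+\lambda$ on $\{r\le R\}$. Put $v=e^\Phi w$ and $Y=g^{1\beta}\pa_\beta$. By \eqref{conj},
\[
F:=e^\Phi Pw=Pv+a^2g^{11}v-2aYv+O(Aa)v.
\]
Multiply by $-Yv$ and integrate. We have $\iint Yv\,Pv=O(\|\pa v\|^2)$ and
\begin{gather*}
-\iint a^2g^{11}vYv=\iint\big(A(g^{11})^2+O(1)\big)a^2v^2,\\
2a(Yv)^2-O(Aa)|v||Yv|\ge-CA^2av^2\ge-Ca^2v^2.
\end{gather*}
For large $A$ this gives $A\|av\|^2\ls\|\pa v\|^2+\|F\|^2$.

Next multiply the equation by $v$. Since $|\pa v|^2\le C(g(dv,dv)+Cv_t^2)$ and $\|v_t\|\le3\lambda\|v\|\le3\|av\|$, we obtain $\|\pa v\|^2\ls\|av\|^2+\|F\|^2$. The implicit constants do not depend on $A$. Fixing $A$ large yields $\|av\|+\|\pa v\|\ls\|F\|$, and the lemma follows.
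\end{proof}

\begin{lemma}[Exterior]\label{ext}
There are $R_0\ge1$ and $C$ with the following property. For each $K\ge1$ there are $R_1\ge4R_0$ and a nondecreasing function $\varphi(r)$, with $\varphi'=Kr^{-1/8}$ on $[R_0,R_1]$ and $\varphi=0$ on $[2R_1,\infty)$, such that
\[
\iint_{r\ge3R_0}r^{-1-\sigma}e^{2\lambda\varphi}|Du|^2\le CK^2e^{2\lambda\varphi(2R_0)}\|Du\|^2_{r\le2R_0}+C_K\Q(u)
\]
whenever $u\in\He$ has spectrum in $|\tau|\ge\lambda/2$.
\end{lemma}

\begin{proof}
Take $\varphi'=Kr^{-1/8}\vartheta(r/R_1)$, where $0\le\vartheta\le1$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
a=\lambda\varphi',\qquad b=r\big(1+(r/R_1)^{\sigma/2}\big)^{-2/\sigma}.
\]
Then $rb'/b=(1+(r/R_1)^{\sigma/2})^{-1}$. So for $r\ge1$,
\[
2^{-2/\sigma}\le b\le R_1,\qquad\tfrac12br^{-1-\sigma/2}\le b'\le b/r.
\]
Let $\chi(r)$ vanish for $r\le R_0$ and equal $1$ for $r\ge2R_0$. Put $v=e^{\lambda\varphi}\chi u$ and $G=g(dr,dr)$. By \eqref{conj},
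\[
F:=e^{\lambda\varphi}P(\chi u)=Pv+a^2Gv-2a\tilde\Gamma v+qv,\qquad|q|\ls|a'|+a/r.
\]

We multiply by $-b\tilde\Gamma v$ and integrate. Let $\mathcal B=\iint b'|Dv|^2$. The condition on the spectrum gives $\iint b'\lambda^2v^2\le4\iint b'v_t^2$. If $R_0\ge1/\lambda_0$, the bulk term in \eqref{id1} is therefore at least $c\mathcal B$. The bulk part of Err is $O(R_0^{-\sigma/2}\mathcal B)$. For the term $a^2Gv$ we integrate by parts, using that the vector field $G\,g^{\alpha\beta}\pa_\alpha r\,\pa_\beta$ has divergence $2/r+O(r^{-1-\sigma})$. For large $R_0$ we obtain
\begin{equation}\label{car}
c\mathcal B+\iint\mathcal W\le\iint b|\tilde\Gamma v||F|+C\eta\iint b\big(|Dv|^2+a^2v^2\big),
\end{equation}
where
\[
\mathcal W=\tfrac12\big((ba^2)'G^2+O(ba^2r^{-1-\sigma})\big)v^2+2ab(\tilde\Gamma v)^2-bqv\tilde\Gamma v.
\]
There are three regions.
\begin{itemize}
\item For $R_0\le r\le R_1$ we have $(ba^2)'\ge ba^2/(4r)$ and $|q|\ls a/r$. So $\mathcal W\ge b(ca^2/r-Ca/r^2)v^2$. Since $ar\ge\lambda_0R_0^{7/8}$, this is nonnegative for large $R_0$. This fixes $R_0$, independently of $K$.
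\item For $R_1\le r\le2R_1$ we have $b\ls rb'$ and $a+r|a'|\ls\lambda KR_1^{-1/8}$. If $R_1\ge K^8$, then $\mathcal W\ge-CKR_1^{-1/8}b'(\lambda^2v^2+|Dv|^2)$. We choose $R_1$ so large that this is absorbed by $c\mathcal B$.
\item For $r\ge2R_1$ we have $\mathcal W=0$.
\end{itemize}

The last term of \eqref{car} is at most $C_K\eta\|Du\|^2\ls_K\Q(u)$, by \eqref{flux} and $\varphi\le0$. Next write $F=e^{\lambda\varphi}\chi Pu+e^{\lambda\varphi}[P,\chi]u$. For $r\ge2R_1$ we have $v=u$, so the contribution of this region is $O(R_1\Q(u))$. For $r\le2R_1$ we use the Cauchy--Schwarz inequality and $b^2/b'\ls r^2$. Altogether,
\[
\mathcal B\le Ce^{2\lambda\varphi(2R_0)}\|Du\|^2_{r\le2R_0}+C_K\Q(u).
\]
Finally $b'\gtrsim r^{-1-\sigma}$, and $e^{\lambda\varphi}|Du|\le|Dv|+K\lambda|v|$ for $r\ge2R_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
The case $\lambda=\lambda_0$ is Lemma \ref{low}. Otherwise, Lemma \ref{int} applied to a cutoff of $u$ gives
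\[
\|Du\|^2_{r\le3R_0}\le e^{C\lambda}\big(\|Pu\|^2+\|Du\|^2_{3R_0\le r\le4R_0}\big).
\]
Combining this with Lemma \ref{ext}, we find
\begin{multline*}
e^{2\lambda\varphi(3R_0)-C\lambda}\|Du\|^2_{r\le3R_0}+\iint_{r\ge3R_0}r^{-1-\sigma}e^{2\lambda\varphi}|Du|^2\\
\le C'K^2e^{2\lambda\varphi(2R_0)}\|Du\|^2_{r\le2R_0}+C_K\Q(u),
\end{multline*}
with $C,C'$ independent of $K$. We have $\varphi(3R_0)-\varphi(2R_0)\ge K/2$ and $\lambda\ge\lambda_0$. So for a large fixed $K$ the first term on the right is absorbed. Hence $\iint\jp r^{-1-\sigma}|Du|^2\ls e^{C''\lambda}\Q(u)$, and the part of this integral over $\{r\ge2R_1\}$ is $O(\Q(u))$. Apply \eqref{mor2} to $u$, and to a cutoff of $u$ which is supported in $\{r\ge2R_1\}$ and equals $u$ for $r\ge R:=4R_1$.
\end{proof}

\section{Setup for the frequency decomposition}\label{s:set}

Let $\phi$ solve \eqref{cp}. Take $1/\eta$ larger than the radii of the supports of the data and of $f$. Let $\zeta$ vanish on $(-\infty,-2]$ and equal $1$ on $[-1,\infty)$, and set
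\[
U:=\zeta(\eta t)\phi,\qquad I_\eta:=[-2/\eta,-1/\eta].
\]
By Lemma \ref{inhom} and finite speed of propagation, $U\in\He$.

\begin{lemma}\label{loc}
Let $j\ge0$ and $n\ge1$. Let $W>0$ satisfy $W(t')\ls\jp{t-t'}W(t)$, and suppose that $e^{-\eta t}N_{j+n}(t)\le W(t)$ for $t\ge-2/\eta$. Then $\psi:=S_\lambda U^{(j)}$ satisfies $P\psi=S_\lambda f^{(j)}+p+\tilde p$, where
\[
|D\psi|_t+|p/\kappa|_t\ls\lambda^{-n}W(t),\qquad|\tilde p|_t\ls\eta\jp{\operatorname{dist}(t,I_\eta)}^{-4}\lambda^{-n}W(t).
\]
\end{lemma}

\begin{proof}
Let $\tilde S$ denote any operator of the form $e^{\eta t}\big(\lambda K(\lambda\,\cdot)*\big)e^{-\eta t}$, with $K$ in a bounded subset of the Schwartz class. Such operators preserve the bounds $|u|_t\ls W(t)$ and $|u/\kappa|_t\ls W(t)$. Assume first that $\lambda>\lambda_0$. Dividing the symbol of $S_\lambda$ by powers of $i\tau+\eta$ shows that $S_\lambda=\lambda^{-l}\tilde S_l\pa_t^l$ for every $l$, with $\tilde S_l=\lambda^{-1}\tilde S_{l+1}\pa_t$.

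On $I_\eta$ the function $\phi$ is supported in $\{r\ls1/\eta\}$, so $\eta\|\phi(t)\|_{L^2}\ls\|\nabla\phi(t)\|_{L^2}$. It follows that $|\pa^J\pa U|_t\ls W(t)$ for $|J|\le j+n$. This gives the bound on $D\psi$. It also follows that $PU=f+\tilde f$, where $|\tilde f^{(l)}|_t\ls\eta W(t)1_{I_\eta}(t)$ for $l\le j+n$. This gives the bound on $\tilde p:=S_\lambda\tilde f^{(j)}$.

With $l=j+n-1$, what remains is
\[
p=[P,S_\lambda\pa_t^j]U=\lambda^{1-n}[P,\tilde S_{n-1}]U^{(l)}+\lambda^{-n}\tilde S_n\pa_t[P,\pa_t^l]U.
\]
For the second term, use $|\pa_t[P,\pa_t^l]U|\ls\kappa\sum_{|J|\le j+n}|\pa^J\pa U|$. For the first, write
\[
[P,\tilde S]=[g^{\alpha\beta},\tilde S]\pa_\alpha\pa_\beta+[\pa_\alpha g^{\alpha\beta},\tilde S]\pa_\beta.
\]
Between times $t$ and $t'$ these coefficients change by $O(|t-t'|\jp{t-t'}^2\kappa(t,x))$. Against the kernel of $\tilde S$, this gains the required factor $\lambda^{-1}\kappa$.

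For $\lambda=\lambda_0$ no gain is needed. The same bounds apply directly to $p=[P,S_\lambda]U^{(j)}+S_\lambda[P,\pa_t^j]U$, to $\psi$ and to $\tilde p$.
\end{proof}

\section{The upper bound for the local energy}\label{s:up}

The next estimate holds for every admissible metric. It shows that growth of Sobolev norms is the only obstruction to decay.

\begin{proposition}\label{upper}
Let $P\phi=0$ with data supported in $\{r\le R\}$, and let $\delta=\rho/16$. For $k\ge1$ and $T\ge2$,
\[
\|\pa\phi(T)\|_{L^2(r\le\sqrt T)}\ls_{k,R}T^{-\delta}N_1(0)+(\log T)^{-k}\sup_{t\ge0}e^{-t/T}N_k(t).
\]
\end{proposition}

Theorem \ref{main}(1) follows by inserting Proposition \ref{sharp}, or \eqref{hom} when $\omega_k$ is integrable.

\begin{proof}
We may assume that $T$ is large and $N_1(0)=1$. Put $\eta=1/T$ and $\eps=\rho/48$. Let $\Lambda$ be a dyadic frequency comparable to $c\log T$, with $c$ small, and let $\psi=S_{\le\Lambda}U$. Bernstein's inequality in time gives
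\[
\|\pa(U-\psi)(T)\|_{L^2}\ls\Lambda^{-k}\big\|\pa_t^k(e^{-\eta t}\pa U)\big\|_{L^\infty L^2},
\]
which is bounded by the second term in the statement. It remains to estimate $\psi$.

\emph{Step 1: an integrated bound.} By \eqref{hom}, Lemma \ref{loc} applies with $j=0$, $n=1$ and $W=CT^{2\eps}\jp t^{-\eps}$. Using only $\kappa\le\jp t^{-1}$, we get $\Q(S_\lambda U)\ls T^{4\eps}$. Apply Proposition \ref{fixed} and sum over $\lambda\le\Lambda$. If $c$ is small, then on $0\le t\le T$ we have $P\psi=p+\tilde p$ and
\[
\|\psi\|_{LE^1[0,T]}+\|D\psi(t)\|_{L^2}+\|p(t)/\kappa\|_{L^2}\ls T^{3\eps},\qquad\|\tilde p(t)\|_{L^2}\ls T^{-4}.
\]
Call a quantity \emph{negligible} if it is $O(T^{-2\delta})$. Put $t_0=T^{1/4}$ and $b=r/(r+\sqrt T)$. By \eqref{kappa},
\[
\int_{t_0}^T\!\!\int|P\psi||D\psi|+|\dot g||\pa\psi|^2\,dx\,dt\ls t_0^{-\rho}T^{6\eps}=T^{-2\delta}.
\]
The terms Err in Lemma \ref{ident}, integrated over any subinterval of $[t_0,T]$, are $O(T^{-\sigma/2+6\eps})$. So they are negligible too.

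\emph{Step 2: little radiation comes back.} Add \eqref{id1} and \eqref{id2}, which amounts to using a multiplier of the type in \cite{DR}. The time derivative now falls on
\[
\frac12\int b\big((\psi_t+\Gamma\psi)^2+|\ang\psi|^2\big)\,dx\ge0.
\]
This quantity is negligible at time $t_0$. Indeed, $U$ is supported in $\{r\le Ct_0\}$ for $|t|\le2t_0$, and $b\ls T^{-1/4}$ there. The part of $\psi(t_0)$ outside this ball is $O(T^{-1})$ in energy, by the rapid decay of the kernel of $S_{\le\Lambda}$. Therefore
\begin{equation}\label{incoming}
\int_{t_0}^T\!\!\int b'(\psi_t+\Gamma\psi)^2\,dx\,dt\ls T^{-2\delta}.
\end{equation}

\emph{Step 3: monotonicity.} Let
\[
H(t):=E[\psi]-\frac12\int b\big(\psi_t^2+(\Gamma\psi)^2+|\ang\psi|^2\big)\,dx.
\]
We have $\psi_t\Gamma\psi\le\frac14(\psi_t+\Gamma\psi)^2$. So \eqref{energy}, \eqref{id2} and \eqref{incoming} give $H(T)\le H(t)+O(T^{-2\delta})$ for $t_0\le t\le T$. Also $\int b(\Gamma\psi)^2=\int b\psi_r^2-\int b'\psi^2/r$ and $b\jp r^{-\sigma}\ls T^{-\sigma/2}$. Hence
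\[
H(t)=\frac12\int(1-b)\,\en(d\psi)+\frac{b'}r\psi^2\,dx+O(T^{-2\delta}).
\]
Since $0\le rb'\le1-b$, this integral is bounded by $C\int(1-b)|D\psi|^2$. Split it at $r=T^{3/4}$, using the $LE^1$ bound inside and $1-b\le T^{-1/4}$ outside. Its average over $[T/2,T]$ is then $O(T^{-1/4+6\eps})$. Thus $H(T)\ls T^{-2\delta}$. Finally $1-b\ge\frac12$ for $r\le\sqrt T$, so $\|\pa\psi(T)\|_{L^2(r\le\sqrt T)}\ls T^{-\delta}$.
\end{proof}

\section{Converting frozen bounds to local energy decay}\label{s:crit}

\subsection{Sufficiency}
Assume $(Q_\mu)$, and let $n>\mu+\frac12$ and $k\ge0$. Fix $0<\eps<\rho$ with $(1+2\mu)(\frac12+\eps)<n$, and let $M$ be as in Lemma \ref{inhom}. For $j\le k$, apply Lemma \ref{loc} to $\psi=S_\lambda U^{(j)}$ with $W=CM\jp{t_+}^\eps$. Take $R$ from Proposition \ref{fixed} and a large constant $A$, and put
\begin{gather*}
T=A\lambda^{1+2\mu},\qquad B=T^\eps\lambda^{-n}M,\qquad F=\lambda^{-2n}\|f\|_{LE^{*,k+2n}},\\
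\Q=\Q(\psi),\qquad X=\|\psi\|_{LE^1_\eta(r\ge R)},\qquad I=\|D\psi\|_{t\ge T,\,r\le R}.
\end{gather*}
Then $X\ls\Q^{1/2}$, and $|D\psi|_t\ls B$ for $t\le T$. The implicit constants in the next two lemmas do not depend on $A$.

\begin{lemma}\label{freeze}
If $A$ is large, then $I\ls\lambda^\mu\Q^{1/2}+T^{1/2}B$.
\end{lemma}

\begin{proof}
For bounded $\lambda$ this follows from Proposition \ref{fixed}, so let $\lambda$ be large. Write $\|\cdot\|_2$ for the unweighted norm on $\R^{1+3}$. Let $w=e^{-\eta t}\chi\psi$, where $\chi(x)$ equals $1$ for $r\le R$ and is supported in $\{r<2R\}$. By \eqref{flux},
\[
\|Pw\|_2\ls\|P\psi\|+X+\eta\|D\psi\|\ls\Q^{1/2}.
\]
Let $L=A^{1/2}\lambda^\mu$ and $\vartheta_s(t)=L^{-1/2}\vartheta((t-s)/L)$. Here $\vartheta$ is a real, even Schwartz function of $L^2$ norm one, with Fourier transform supported in $[-1,1]$. The function $z=\vartheta_sw$ has time frequencies in $\lambda/4\le|\tau|\le3\lambda$. For $s\ge T/2$, condition $(Q_\mu)$, its complex conjugate and Plancherel's theorem give $\lambda\|z\|_2\ls\lambda^\mu\|P_sz\|_2$. Since $\|\nabla z\|_2^2\ls\|z_t\|_2^2+\|z\|_2\|P_sz\|_2$, we get
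\begin{equation}\label{frozen}
\|D(\vartheta_sw)\|_2\ls\lambda^\mu\big\|\vartheta_sPw+\vartheta_s(P_s-P)w+[P_s,\vartheta_s]w\big\|_2.
\end{equation}

The coefficients of $P_s-P$ are $O(\jp{t-s}/s)$. This follows from (c) if $|t-s|\le s/2$, and is trivial otherwise. Square \eqref{frozen} and integrate over $s\ge T/2$. For $t\ge T$ we have $\int_{T/2}^\infty\vartheta_s(t)^2ds\ge\frac12$. With $\varpi(t)=\jp{t_-/L}^{-1}$, we obtain
\[
I\ls\lambda^\mu\Big(\|Pw\|_2+\frac1L\|\varpi Dw\|_2+\frac LT\big\|\varpi(|\pa^2w|+|\pa w|)\big\|_2\Big).
\]
Ellipticity of $\Delta_g$ bounds $\pa^2w$ in $L^2_x$ by $Pw$, $\pa_t\pa w$ and $\pa w$. Bernstein's inequality holds with the weight $\varpi$, because $\varpi(t')\ls\jp{t-t'}\varpi(t)$. Hence $\|\varpi\pa^2w\|_2\ls\lambda\|\varpi\pa w\|_2+\|Pw\|_2$. Also $\|\varpi Dw\|_2\ls I+X+T^{1/2}B$, since $L\le T$. As $\lambda^\mu(L^{-1}+\lambda L/T)=2A^{-1/2}$, we conclude that
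\[
I\ls\lambda^\mu\Q^{1/2}+A^{-1/2}(I+X+T^{1/2}B).
\]
For large $A$ the term in $I$ is absorbed.
\end{proof}

\begin{lemma}\label{Qbound}
We have
\[
\Q\ls B^2+F^2+F(X+I+T^{1/2}B)+B(X+T^{-1/2}I)+T^{-\rho}X^2+T^{-1}I^2.
\]
\end{lemma}

\begin{proof}
Insert $P\psi=S_\lambda f^{(j)}+p+\tilde p$ in the definition of $\Q$.
\begin{itemize}
\item The weighted $LE^*$ norm of $S_\lambda f^{(j)}$ is $O(F)$. So is $\|\jp{t_-}S_\lambda f^{(j)}\|$, because $f$ vanishes for $t\le-1$. Since $\|\jp{t_-}^{-1}D\psi\|_{t\le T}\ls T^{1/2}B$, this gives the terms containing $F$.
\item The terms containing $\tilde p$, and $\|p\|^2$, are $O(B^2)$.
\item The integral of $|p||D\psi|+|\dot g||\pa\psi|^2$ over $t\le T$ is at most a multiple of $\lambda^{-2n}\int_{-\infty}^T\jp{t_-}^{-1}\jp t^{-1}W^2dt\ls B^2$.
\item Over $t\ge T$, $r\le R$, the same integral is $O(BT^{-1/2}I+T^{-1}I^2)$, since $\kappa\le1/t$.
\item Over $t\ge T$, $r\ge R$, it is $O(BX+T^{-\rho}X^2)$, by \eqref{kappa} and $\eps<\rho$.\qedhere
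\end{itemize}
\end{proof}

Insert Lemma \ref{freeze} and $X\ls\Q^{1/2}$ in Lemma \ref{Qbound}. The coefficient of $\Q$ on the right is $O(T^{-\rho}+\lambda^{2\mu}/T)$, which is small for large $A$, uniformly in $\lambda$. Fix such an $A$. As $\Q$ is finite,
\[
\Q\ls B^2+\lambda^{2\mu}F^2+T^{1/2}BF.
\]
Consequently
\begin{align*}
\|\psi\|_{LE^1_\eta(t\ge0)}&\ls X+I+T^{1/2}B\ls T^{1/2}B+\lambda^{2\mu}F\\
&\ls\lambda^{(1+2\mu)(\frac12+\eps)-n}M+\lambda^{2\mu-2n}\|f\|_{LE^{*,k+2n}}.
\end{align*}
Both exponents are negative. Summing over $\lambda$ and letting $\eta\to0$ bounds $\phi^{(j)}$ in $LE^1$ for $j\le k$. Elliptic regularity for $\Delta_g$ on dyadic annuli recovers the spatial derivatives, so
\[
\|\phi\|_{LE^{1,k}}\ls M+\|f\|_{LE^{*,k+2n}}<\infty.
\]
Lemma \ref{inhom} and the Cauchy--Schwarz inequality now give \eqref{led}.

\subsection{Necessity}
Assume \eqref{led}. Let $u\in C_c^\infty(r<R)$, with $\tau$ large and $s\ge\tau$. We first regularise $u$. The operator $P_{s,\tau}$ is elliptic and self-adjoint on $L^2(\R^3)$, and $\mathcal A:=C_1^2\tau^2-P_{s,\tau}\ge0$ for a fixed large $C_1$. Choose an even function $\chi$ with $\hat\chi\in C_c^\infty$ and $\chi(C_1)=1$. Let $\Pi=\chi(\sqrt{\mathcal A}/\tau)$.

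The operator $\Pi$ commutes with $P_{s,\tau}$. By semiclassical elliptic regularity, $\|\Pi\|_{L^2\to H^l}\ls\tau^l$. By finite speed of propagation for $\cos(t\sqrt{\mathcal A})$, the function $\Pi u$ is supported in $\{r\le R+1\}$. Since $|\chi(y)-1|\ls|y^2-C_1^2|$, we also have $\|\Pi u-u\|_{L^2}\ls\tau^{-2}\|P_{s,\tau}u\|_{L^2}$.

Apply \eqref{led} with $k=0$ and $T_0=s$ to
\[
\phi=\vartheta\Big(\frac{t-s}L\Big)e^{i\tau t}\,\Pi u,\qquad L=\sqrt{s/\tau},
\]
where $\vartheta\in C_c^\infty(0,1)$ is real and nonzero. The data vanish. On the support of $\phi$, the coefficients of $P-P_s$ and their derivatives are $O(L/s)$. After division by $L^{1/2}$ we get
\[
\tau\|\Pi u\|_{L^2}\ls\tau^{2n}\Big(\|P_{s,\tau}u\|_{L^2}+\Big(\frac\tau L+\frac{\tau^2L}s\Big)\|u\|_{L^2}\Big).
\]
The last term equals $2\tau^{2n}\sqrt{\tau/s}\cdot\tau\|u\|_{L^2}$. Replace $\Pi u$ by $u$ on the left, and absorb this term for $s\ge C\tau^{1+4n}$. This is $(Q_{2n})$, and Theorem \ref{crit} is proved.

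\begin{proof}[Proof of Corollary \ref{cor}]
The limit $g_\infty$ is admissible. For $u\in C_c^\infty(r<R)$, ellipticity gives
\[
\|(P_{s,\tau}-P_{\infty,\tau})u\|_{L^2}\ls s^{-\delta}\big(\tau^2\|u\|_{L^2}+\|P_{s,\tau}u\|_{L^2}\big).
\]
Letting $s\to\infty$ shows that $(Q_\mu)$ passes from $g$ to $g_\infty$. Conversely, if $g_\infty$ satisfies $(Q_\mu)$, the error is absorbed when $s^\delta\gg\tau^{1+\mu}$. So $g$ satisfies $(Q_{\mu'})$ whenever $\mu'\ge\mu$ and $1+2\mu'\ge(1+\mu)/\delta$. If $\mu<\frac12$ and $\delta>\frac{1+\mu}2$, we can take $\mu'<\frac12$. Apply Theorem \ref{crit} to both metrics.
\end{proof}

\section{The lower bound at the critical rate}\label{s:ex}

We now prove Theorem \ref{main}(2). Dots denote time derivatives.

\subsection{The metric}
Let $(\varrho,\theta_1,x_3)$ be cylindrical coordinates. Define $y\in(-3,3)$ and $\theta_2$ by
\[
\big(\tfrac12\varrho^2-10,\ x_3\big)=\sqrt{2(y+4)}\,(\cos\theta_2,\sin\theta_2).
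\]
Then $(y,\theta_1,\theta_2)$ are coordinates on a bounded toroidal shell $\Sigma$, with $dx=dy\,d\theta_1d\theta_2$. So operators in divergence form keep that form in these coordinates.

For $j\ge j_0$, with $j_0$ large, \emph{stage $j$} is the interval $j^2\le s\le(j+1)^2$, where $s=\log t$. Subscripts of $\theta$ and $a$ are read modulo $2$. Put
\[
\ell_j=10j^2,\qquad\mathsf e_j=e^{i\ell_j\theta_j}.
\]

\emph{Shrinking.} Choose $\beta_j(s)$ increasing from $0$ to $1$, with $\beta_j'$ compactly supported in $(j^2,j^2+2j)$, with $\beta_j'\le1/(2j-2)$, and with each higher derivative $O(1/j)$. In stage $j$ let
\[
a_j=(\ell_{j+1}/\ell_j)^{\beta_j},\qquad a_{j+1}=(\ell_j/\ell_{j-1})^{1-\beta_j},\qquad\nu=a_j\ell_j,\qquad\Omega=\sqrt{\nu^2+\nu}.
\]
This defines smooth functions $a_1,a_2,\nu,\Omega$ of $t$. We have $\nu/\log t\to10$. For $i=1,2$ and $l\ge1$,
\begin{equation}\label{abounds}
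a_i\to1,\qquad\frac{\dot a_i}{a_i}\le\frac{1+o(1)}{t\log t},\qquad|(t\pa_t)^la_i|\ls_l\frac1{\log t}.
\end{equation}

\emph{Transfer.} Fix a smooth function $\alpha_*$ increasing from $0$ to $\pi/2$, with derivative compactly supported in $(0,1)$. In stage $j$ let $\alpha=\alpha_*(s-j^2-2j)$. Put $X_1=\ell_j^{-1}\pa_{\theta_j}$, $X_2=\ell_{j+1}^{-1}\pa_{\theta_{j+1}}$ and
\[
\mathcal Tu:=-\sum_{p,q=1}^2c_{pq}X_p\big(\cos(\ell_j\theta_j-\ell_{j+1}\theta_{j+1})X_qu\big),\qquad(c_{pq})=\begin{pmatrix}1&2\\2&1\end{pmatrix}.
\]
The matrix is chosen so that no third mode is excited:
\[
\mathcal T\mathsf e_j=\tfrac12(2c_{11}-c_{21})\,\mathsf e_j^2\,\overline{\mathsf e_{j+1}}+\tfrac12c_{21}\mathsf e_{j+1}=\mathsf e_{j+1}.
\]
By symmetry, $\mathcal T\mathsf e_{j+1}=\mathsf e_j$.

Let $\tilde g^{ik}$ be the coefficients of the divergence form operator
\[
\pa_y^2+(1+y^2)\big(a_1^2\pa_{\theta_1}^2+a_2^2\pa_{\theta_2}^2\big)-2\Omega\dot\alpha\,\mathcal T.
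\]
Set
\[
g^{00}=-1,\qquad g^{0i}=0,\qquad g^{ik}=\chi(y)\tilde g^{ik}+(1-\chi(y))\delta^{ik},
\]
where $0\le\chi\le1$ is compactly supported in $(-3,3)$ and equals $1$ on $[-2,2]$. Before stage $j_0$ we keep $g$ stationary.

The coefficients of $\Omega\dot\alpha\,\mathcal T$, differentiated $l$ times in $t$ and $l'$ times in $x$, are $O(t^{-1-l}(\log t)^{l'-1})$. With \eqref{abounds}, this shows that $g$ is admissible for large $j_0$ and that $\omega_k=O(1/(t\log t))$. It also shows that $g$ converges to a static metric, and that all $(t\pa_t)^l\pa^Jg$ are bounded. As $g=m$ outside $\Sigma$, the $S^Z$ bounds follow. Finally,
\[
\dot g(\xi,\xi)\le\frac{2+o(1)}{t\log t}\,g^{ik}\xi_i\xi_k,
\]
and $\en(\xi)=2g^{ik}\xi_i\xi_k$ on the null cone. Hence $\gamma\le1$.

\subsection{An approximate solution}
In stage $j$ let
\[
Z=(-i)^j(\cos\alpha\ \mathsf e_j-i\sin\alpha\ \mathsf e_{j+1}).
\]
This function is smooth across stages. When $\alpha\ne0$ we have $a_{j+1}=1$ and $\nu=\ell_{j+1}$. Therefore
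\begin{equation}\label{Z}
-(a_1^2\pa_{\theta_1}^2+a_2^2\pa_{\theta_2}^2)Z=\nu^2Z,\qquad i\dot Z=\dot\alpha\,\mathcal TZ.
\end{equation}
The oscillator $\mathcal O=-\pa_y^2+\nu^2(1+y^2)$ has the ground state $\Xi=(\nu/\pi)^{1/4}e^{-\nu y^2/2}$, with eigenvalue $\Omega^2$. The function $\dot\Xi=\frac{\dot\nu}{4\nu}(1-2\nu y^2)\Xi$ is a multiple of the second excited state, whose eigenvalue is $\Omega^2+4\nu$. Define
\[
\Psi=\chi_0(y)\,e^{-i\int\Omega\,dt}\,zZ,\qquad z=\Omega^{-1/2}\Xi+z_1,\qquad z_1=\frac{i\Omega^{1/2}}{2\nu}\dot\Xi,
\]
where $\chi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$.

\begin{lemma}\label{approx}
We have $\|P\Psi(t)\|_{L^2}\ls t^{-3/2}$.
\end{lemma}

\begin{proof}
By \eqref{Z}, for $|y|\le2$,
\[
e^{i\int\Omega}P\big(e^{-i\int\Omega}zZ\big)=\big[(\Omega^2-\mathcal O)z+2i\Omega\dot z+i\dot\Omega z\big]Z-\pa_t^2(zZ).
\]
The part $\Omega^{-1/2}\Xi$ of $z$ contributes $2i\Omega^{1/2}\dot\Xi$ to the bracket. This is cancelled by $(\Omega^2-\mathcal O)z_1=-4\nu z_1$. The remainder is $(2i\Omega\dot z_1+i\dot\Omega z_1)Z-\pa_t^2(zZ)$. Each of its terms carries at least two time derivatives of functions of $\log t$, so it is $O(t^{-2}(\log t)^C)$. The terms where $\chi_0$ is differentiated are $O(\nu^Ce^{-\nu/2})=O(t^{-4})$.
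\end{proof}

\subsection{Growth of generic solutions}
Let $P\phi=0$, and consider the symplectic pairing
\[
w(t)=\int\phi_t\overline\Psi-\phi\overline{\Psi_t}\,dx.
\]
Then $w'=\int\phi\,\overline{P\Psi}\,dx$. By Lemma \ref{approx} and Hardy's inequality, $|w'|\ls t^{-3/2}\|\pa\phi(t)\|_{L^2}$. By \eqref{energy}, $\|\pa\phi(t)\|_{L^2}\ls(\log t/\log t_1)^C\|\pa\phi(t_1)\|_{L^2}$ for $t\ge t_1$. So $\mathcal L_0(\phi):=\lim_{t\to\infty}w(t)$ exists, and
\[
|\mathcal L_0(\phi)-w(t_1)|\ls t_1^{-1/2}\|\pa\phi(t_1)\|_{L^2}.
\]
In particular $\mathcal L_0$ is continuous in the energy norm of the data.

The functional $\mathcal L_0$ is not zero. To see this, take $(\phi,\phi_t)=(\Psi,\Psi_t)$ at a large time $t_1$. Then $w(t_1)=-8\pi^2i+o(1)$ and $\|\pa\phi(t_1)\|_{L^2}\ls(\log t_1)^{1/2}$, so $\mathcal L_0(\phi)\ne0$. This solution has smooth compactly supported data at time $0$. Its real or its imaginary part is a real solution on which $\mathcal L_0$ does not vanish.

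Finally, $\|\Psi(t)\|_{L^2}\ls\nu^{-1/2}$. In stage $j$, the function $\Psi_t$ is a combination of $\mathsf e_j$ and $\mathsf e_{j+1}$ with coefficients of norm $O(\nu^{1/2})$ in $L^2_y$. One integration by parts in the angles gains a factor $O(1/\nu)$. Thus
\[
|w(t)|\ls\nu^{-1/2}\|\pa\phi(t)\|_{L^2(\Sigma)}.
\]
Since $\nu/\log t\to10$, the claimed lower bound holds with $\mathcal L$ a positive multiple of $\mathcal L_0$, for any $R_*$ with $\Sigma\subset\{r<R_*\}$. This growth is incompatible with part (1) of the theorem if $\gamma<1$, so $\gamma=1$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
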